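# Interpolation for hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a smooth nondegenerate hyperelliptic curve of degree $d$ and genus $g$ in $\mathbf P^r$ can pass through $n$ general points, or more generally meet general linear spaces of given dimensions. There are two obstructions: a parameter count for the curve, and a parameter count for the ruled surface swept out by its conjugate pairs. We show that there are no others, for any $d$, $g$ and $r$. Along the way we solve the same problem for rational ruled surfaces of every degree.

## 1. Introduction

The interpolation problem asks how many general points a curve of a given kind can be made to contain. For curves of general moduli the answer is known. The rational case follows from work of Sacchiero [Sa], and nonspecial curves were treated by Atanasov, Larson and Yang [ALY]. Larson and Vogt [LV] showed that the naive parameter count is correct for all Brill–Noether curves, with four exceptions. Our concern is the opposite end of the moduli space, the hyperelliptic curves, to which those theorems apply only in genus $2$.

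Hyperelliptic plane curves of degree $d$ pass through $3d+1$ general points, and Graber [Gr] counted them by regarding each as a family of pairs of points parameterized by $\mathbf P^1$. In higher dimension this description exposes an obstruction. The lines joining the pairs sweep out a rational ruled surface of degree $d-g-1$, which must meet everything that the curve meets. The naive count therefore fails infinitely often in every $\mathbf P^r$ with $r\ge3$. We prove that the ruled surface accounts for every failure. We work over $\mathbf C$ throughout.

**Theorem A.** *Let $g\ge2$, $r\ge3$ and $d\ge g+r$. Let $\Lambda_1,\dots,\Lambda_m\subset\mathbf P^r$ be general linear spaces of codimensions $c_i$, with $2\le c_i\le r$. A smooth nondegenerate hyperelliptic curve of degree $d$ and genus $g$ meeting all the $\Lambda_i$ exists if and only if*
$$\sum(c_i-1)\le(r+1)d-(r-2)g+r-1\qquad\text{and}\qquad\sum(c_i-2)\le(r+1)(d-g+1)-7 .$$
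*In particular, the largest number of general points on such a curve is*
$$\min\left\{\left\lfloor\frac{(r+1)d-(r-2)g+r-1}{r-1}\right\rfloor,\ \left\lfloor\frac{(r+1)(d-g+1)-7}{r-2}\right\rfloor\right\}.$$

The hypothesis $d\ge g+r$ loses nothing, as there are no such curves otherwise.

After recalling some basic facts in Section 2, we translate the problem into linear algebra in Section 3 by means of the Gale transform. Its use for interpolation goes back to Coble [Co] and was taken up by Landesman and Patel [LP]. The descriptions of the transform for curves and scrolls are due to Goppa and to Eisenbud and Popescu; see [EP]. The main step of Section 3 raises the degree and the number of points together by perturbing away a base point. This is a relative of the degenerations with attached lines in [ALY] and [LV]. In our form it imposes explicit linear conditions on a fixed space of tensors, and their independence is controlled by the ranks of those tensors.

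In Section 4 we apply this to ruled surfaces, for which each step imposes three conditions. The outcome is the following.

**Theorem B.** *Let $r\ge3$ and $e\ge r-1$, and let the $\Lambda_i$ be as above. A nondegenerate rational ruled surface of degree $e$ in $\mathbf P^r$ meeting all the $\Lambda_i$ exists if and only if $\sum(c_i-2)\le(r+1)(e+2)-7$.*

In the minimal degree $e=r-1$, interpolation was proved by Coble [Co] and Landesman [La]. Ran [Ran] has studied the different problem of prescribing rulings.

In Section 5 we pass from surfaces to curves, for which each step imposes two conditions. Section 6 replaces points by linear spaces and completes the proofs of both theorems.

## 2. Basic facts about hyperelliptic curves and ruled surfaces

We write $\mathbf P(E)$ for the bundle of one-dimensional quotients of $E$. A bundle on $\mathbf P^1$ is *balanced* if the degrees of its summands differ by at most $1$. We fix $g\ge2$ and put
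$$a=r+1,\qquad e=d-g-1,\qquad w=e+2 .$$

### 2.1 Parameter counts

The canonical map of a hyperelliptic curve is not birational, so every very ample line bundle on it is nonspecial. A general line bundle of degree at least $g+3$ is very ample [Ha, IV.6.1]. Hence smooth nondegenerate hyperelliptic curves of degree $d$ and genus $g$ exist in $\mathbf P^r$, for $r\ge3$, exactly when $a\le w$. They form an irreducible family of dimension
$$D_C=(2g-1)+g+(aw-1)=aw+3g-2 .$$

A *nondegenerate rational ruled surface of degree $e$* is the birational image of a morphism $\mathbf P(E)\to\mathbf P^r$, given by $a$ independent sections generating a rank $2$ bundle $E$ of degree $e$ on $\mathbf P^1$. These morphisms form an open subset of the irreducible space of degree $e$ maps from $\mathbf P^1$ to the Grassmannian of lines.

For $4\le a\le w$, the general one has $E$ balanced and is the normalization of its image. The automorphism group of the pair $(\mathbf P^1,E)$ then has dimension $7$. So the surfaces form an irreducible family of dimension
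$$D_S=aw-7 .$$
The numbers $D_C$ and $D_S$ are the right sides of the inequalities in Theorem A.

### 2.2 Bisections

Let $\pi:C\to\mathbf P^1$ be hyperelliptic and let $L$ have degree $d$. Then $E=\pi_*L$ has degree $e$, and it is balanced when $L$ is general. The surjection $\pi^*E\to L$ embeds $C$ in $\mathbf P(E)$ as the zero locus of a section of $\operatorname{Sym}^2E\otimes\mathcal O(g+1-e)$.

When $E$ is balanced, this bundle has $3g+6$ sections and its summands have degree at least $g$. It thus defines a very ample linear system of dimension $3g+5$ on $\mathbf P(E)$. Every smooth member $C$ is hyperelliptic of genus $g$, with $\pi_*\mathcal O_C(1)=E$. A general member gives a general pair $(C,L)$.

### 2.3 Hypersurfaces

**Lemma 2.1.** *Consider an irreducible $m$-dimensional family of distinct integral hypersurfaces in a smooth projective variety $Y$. The $n$-tuples lying on some member form a subset of $Y^n$ of codimension $\max(0,n-m)$.*

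*Proof.* The tangent space to the family at a general member is an $m$-dimensional space of sections of the normal line bundle. Evaluation at $n$ general points has rank $\min(m,n)$, and generic smoothness gives the claim. ∎

## 3. Spaces of evaluation matrices

In this section we state the result on points from which everything else follows, and develop the tools common to curves and surfaces.

### 3.1 Notation

A *marked bundle* consists of a smooth projective curve $B$, a bundle $E$ on $B$ with $h^0(E)=w$ and $h^1(E)=0$, distinct points $t_1,\dots,t_n\in B$, and nonzero covectors $\lambda_i\in E_{t_i}^*$. We use two types.

* Type $C$: the curve $B$ is hyperelliptic of genus $g$, and $E$ is a line bundle.
* Type $S$: the curve $B$ is $\mathbf P^1$, and $E$ is balanced of rank $2$.

Each type forms a smooth irreducible family, and we compute in local analytic charts on it. We write $\Gamma=\sum t_i$ and
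$$b=n-w .$$

Sections $v_1,\dots,v_a\in H^0(E)$ have an $n\times a$ *evaluation matrix* $(\lambda_i(v_j))$. For $a\le w$, let $\delta_C(a,b,n)$ and $\delta_S(a,b,n)$ be the codimensions, among all $n\times a$ matrices, of the evaluation matrices of the two types.

The rows of the matrix are homogeneous coordinates of $n$ points of $\mathbf P^r$. So for $a\ge4$, these numbers are the codimensions in $(\mathbf P^r)^n$ of the $n$-tuples lying on one of our curves or surfaces.

**Theorem 3.1.** *If $4\le a\le w$ and $n\ge1$, then*
$$\delta_S(a,b,n)=\max\{0,\ ab-3n+7\},$$
$$\delta_C(a,b,n)=\max\{0,\ ab-3n+7,\ ab-2n-3g+2\}.$$

The lower bounds are the parameter counts, because
$$rn-(D_S+2n)=ab-3n+7,\qquad rn-(D_C+n)=ab-2n-3g+2,$$
and $\delta_C\ge\delta_S$ by Section 2.2. If $b\le0$, then $H^0(E)\to\mathbf C^n$ is surjective for a general marked bundle, so both codimensions are zero.

It remains to prove the upper bounds when $b\ge1$, which we assume from now on. This occupies the rest of this section and the next two.

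### 3.2 The Gale transform

Given a marked bundle, let $F$ be the sheaf of meromorphic sections of $E^*\otimes\omega_B$ that are regular away from $\Gamma$ and have at most a simple pole at each $t_i$, with residue in $\mathbf C\lambda_i$. Write $u_i\lambda_i$ for the residue of $u$ at $t_i$. Serre duality gives an exact sequence
$$0\to H^0(F)\xrightarrow{\,u\mapsto(u_i)\,}\mathbf C^n\to H^0(E)^* .$$
Thus $H^0(F)$ is the annihilator of the image $W$ of $H^0(E)$ in $\mathbf C^n$.

The residues give $F$ a marking, and repeating the construction recovers $E$. Bundles of a given rank and degree on a curve form an irreducible family. The transform of a general marked bundle is therefore a general marked bundle of the same type, with $w$ and $b$ exchanged.

When $a=w$, the number $\delta$ is the codimension in the Grassmannian of the set of subspaces $W$. Hence, for either type,
$$\delta(a,b,a+b)=\delta(b,a,a+b).\tag{3.1}$$

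### 3.3 The conormal space

Fix a marked bundle and independent sections $v_1,\dots,v_a$ spanning $V\subset H^0(E)$. Consider the differential of the evaluation matrix with respect to all these data, and let $K$ be the annihilator of its image. By generic smoothness, $\dim K=\delta(a,b,n)$ for general data.

Varying only the $v_j$ shows that
$$K\subset V\otimes H^0(F).$$
The *rank* of an element of $K$ will mean its rank as a tensor.

**Lemma 3.2.** *For general data of either type, $K$ contains no element of rank $1$.*

*Proof.* Suppose $v\otimes u\in K$ is nonzero. Rescaling $\lambda_i$ shows that $\lambda_i(v)u_i=0$ for every $i$. Any $w$ of the $\lambda_i$ are independent on $H^0(E)$, so at most $w-1$ of them vanish on $v$. Then $u$ is a nontrivial relation among at most $w-1$ of the $\lambda_i$, which is impossible. ∎

### 3.4 Raising the degree

For $q\in V^*$ and $\kappa\in V\otimes H^0(F)$, write $q\kappa\in H^0(F)$ for the contraction. A triple $(q,t,\eta)$, with $t\in B$ and $0\ne\eta\in F_t^*$, determines linear conditions on $\kappa$:
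$$(q\kappa)(t)=0,\qquad \eta\big((q\kappa)'(t)\big)=0 .\tag{3.2}$$
Given the first condition, the second does not depend on local trivializations.

**Proposition 3.3.** *Start from general data of either type. Let $K_c\subset K$ be the subspace satisfying (3.2) for $c$ general triples $(q_k,t_{n+k},\eta_k)$. Then $\delta(a,b,n+c)\le\dim K_c$.*

*Proof.* Away from $\Gamma$, an element $\eta\in F_t^*=E_t\otimes T_tB$ is the polar part of a simple pole of a section of $E$. As $H^1(E)=0$, there is a meromorphic section $s_k$ of $E$ whose only pole is at $t_{n+k}$, with polar part $\eta_k$. Locally we can choose it holomorphically in all the data.

Let $E^+\supset E$ be the bundle obtained by allowing these $c$ poles. It has $w+c$ sections. In type $S$ it is balanced, since the $\eta_k$ are general. For $\epsilon\ne0$, mark it at $t_{n+k}$ by the covector that takes the polar part and divides it by $\epsilon\eta_k$. The sections
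$$v_j^+=v_j+\epsilon\sum_kq_k(v_j)s_k$$
of $E^+$ have an evaluation matrix with entries
$$\lambda_i(v_j)+\epsilon\sum_kq_k(v_j)\lambda_i(s_k)\quad\text{in row }i\le n,\qquad q_k(v_j)\quad\text{in row }n+k .$$

Differentiate with respect to the original data, the numbers $q_k(v_j)$, and the pairs $(t_{n+k},\eta_k)$. Divide the derivatives of the last kind by $\epsilon$, and let $\epsilon\to0$. The corank of the limit is at least the corank for small $\epsilon\ne0$, and so is at least $\delta(a,b,n+c)$.

In the limit, the derivatives of the second kind span exactly the last $c$ rows. The annihilator of the image therefore consists of those $\kappa\in K$ for which each $u=q_k\kappa$ kills the derivatives of $(\lambda_i(s_k))_{i\le n}$ with respect to $(t_{n+k},\eta_k)$. By the residue theorem,
$$\sum_{i\le n}u_i\lambda_i(s_k)=-\eta_k\big(u(t_{n+k})\big).$$
The derivatives of the right side vanish exactly when (3.2) holds. So the annihilator is $K_c$. ∎

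The next lemma counts these conditions. In it, $F$ may be any vector bundle on $B$.

**Lemma 3.4.** *Let $K\subset V\otimes H^0(F)$ be a linear subspace whose nonzero elements have rank at least $\rho$. Let $q$ be general, and let $s$ be the rank of the subsheaf of $F$ generated by $qK$.*

*(a) We have $\dim qK\ge\min(\rho,\dim K)$.*

*(b) For general $t$ and $\eta$, (3.2) imposes $\min(s+1,\dim qK)$ independent conditions on $K$.*

*In particular, if $\rho\ge2$, a general triple imposes at least $\min(2,\dim K)$ conditions.*

*Proof.* (a) The pairs $(\kappa,q)$ with $\kappa\ne0$ and $q\kappa=0$ form a set of dimension at most $\dim K+\dim V-\rho$. So for general $q$, the kernel of $K\to qK$ is zero or has dimension at most $\dim K-\rho$.

(b) Put $R=qK$. Vanishing at a general $t$ imposes $s$ conditions, leaving a subspace $R_t$. Suppose every element of $R_t$ also has vanishing derivative at $t$. For a local holomorphic family $u_t\in R_t$, differentiating $u_t(t)=0$ shows that $du_t/dt\in R_t$. Then $R_t$ is independent of $t$, so it is zero. Thus, if $R_t\ne0$, a general $\eta$ imposes one more condition. ∎

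## 4. Ruled surfaces through points

In this section we prove the formula for $\delta_S$. All marked bundles have type $S$, and $w\ge4$.

### 4.1 Equations for the conormal space

Take $V=H^0(E)$. The conormal space for a smaller $V$ is a subspace of the one computed here.

A section of $E$ vanishing at $t$ has the form $(x-t)v(x)$, with $v\in H^0(E(-1))$. So the kernel of $V\otimes\mathcal O\to E$ is $H^0(E(-1))\otimes\mathcal O(-1)$. Taking the derivative at $t$ is the evaluation map from this kernel onto $E(-2)=E\otimes\omega$, and that map has kernel $\mathcal O(-2)^{w-4}$. Tensoring with $F$ and then contracting $E$ against $F$ gives
$$H^0(E(-1))\otimes F(-1)\xrightarrow{\ \partial\ }E\otimes F\otimes\omega\xrightarrow{\ \tau\ }\omega^2(\Gamma)=\mathcal O(n-4).$$
Let $N=\ker(\tau\partial)$. Then
$$F(-2)^{w-4}\subset N\subset F(-1)^{w-2}\subset V\otimes F.\tag{4.1}$$

**Proposition 4.1.** *For any marked bundle of type $S$, we have $K=H^0(N)$.*

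*Proof.* Let $\kappa=\sum_jv_j\otimes u^j$, and let $\Psi=\sum_jv_j(t)\otimes u^j(t)\in H^0(E\otimes F)$. The tensor $\kappa$ kills all variations of $\lambda_i$ exactly when $\Psi$ has no residue at $t_i$. Since $E$ is balanced, $H^0(E\otimes E^*\otimes\omega)=0$. So these conditions together say that $\Psi=0$.

Assume this holds. Then $\kappa$ kills the variation of $t_i$ exactly when $\sum_ju^j_i\,\lambda_i(v_j'(t_i))=0$. This says that the quadratic differential $\tau\partial\kappa$ has no pole at $t_i$. Since $H^0(\omega^2)=0$, these conditions together say that $\tau\partial\kappa=0$. ∎

A general marked bundle of type $C$ pushes forward under $\pi$ to one of type $S$, with the same evaluation matrices.

**Proposition 4.2.** *Suppose $w,b\ge4$. Then $h^0(N)=wb-3n+7$ in each of the following cases.*

*(a) The marked bundle is the pushforward of a general one of type $C$, and $n\ge g+7$.*

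*(b) The marked bundle is general, and $n\ge9$.*

*Proof.* (a) Let $L$ be the line bundle on $C$ and let $\tilde\Gamma$ be the divisor of marked points. Put $M=\omega_C(\tilde\Gamma)\otimes L^{-1}$. Since $n\ge g$, the pair $(L,M)$ is general. By duality for $\pi$, we have $F=\pi_*M$, which is balanced of degree $b-2$.

Both $E(-1)$ and $F(-1)$ are globally generated, so $\partial$ is surjective on global sections. Its source has $(w-2)(b-2)$ sections, and
$$(w-2)(b-2)-(n-3)=wb-3n+7 .$$
It thus suffices to show that $\tau$ is surjective on global sections.

The map $\tau$ is the twist by $\omega$ of the composition of two surjections, multiplication and trace:
$$\pi_*L\otimes\pi_*M\to\pi_*\big(\omega_C(\tilde\Gamma)\big)\to\omega(\Gamma).$$
Let $\sigma$ be the hyperelliptic involution and $R$ the ramification divisor. The first kernel is $\pi_*(\sigma^*L\otimes M(-R))$. After twisting by $\omega$, it is the pushforward of a general line bundle of degree $n-8\ge g-1$, so it has no $H^1$. The second kernel is a line bundle of degree $(n+g-3)-(n-2)=g-1$. After twisting it has degree $g-3\ge-1$, so it has no $H^1$ either.

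(b) The surjectivity just proved is an open condition, and (a) applies with $g=2$. ∎

### 4.2 Sections with values in a line subbundle

For the rest of Section 4 the marked bundle is general, so that $F$ is balanced of degree $b-2$. Let $X\subset H^0(N)$ be the cone of sections that lie in $V\otimes H^0(\ell)$ for some line subbundle $\ell\subset F$.

**Lemma 4.3.** *If $\ell\subset F$ is a line subbundle of degree $f$, then every $\kappa\in H^0(N)\cap\big(V\otimes H^0(\ell)\big)$ satisfies $\partial\kappa=0$. This intersection has dimension $(w-4)\max(f-1,0)$.*

*Proof.* Let $z$ be the number of points $t_i$ at which the residue vanishes on $\ell$. The subbundle is given by a section of $F(-f)$, and $h^0(F(-f))=b-2f$. The residues are general covectors at general points, by Section 3.2. Hence $z\le b-2f-1$.

The restriction of $\tau$ to $E\otimes\ell\otimes\omega$ vanishes simply at these $z$ points and nowhere else. Its kernel is therefore a line bundle of degree
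$$(w-2)+2(f-2)-(n-4-z)=2f-b+z-2<0 .$$
So $\tau\partial\kappa=0$ implies $\partial\kappa=0$, and the intersection is $H^0(\ell(-2))^{w-4}$. ∎

**Corollary 4.4.** *If $b\le3$, then $H^0(N)=0$.*

*Proof.* For $b\le2$, we have $H^0(F(-1))=0$, and (4.1) applies. For $b=3$, we have $F=\mathcal O(1)\oplus\mathcal O$. By (4.1), every section of $N$ takes values in the summand $\mathcal O(1)$, and the lemma applies with $f=1$. ∎

**Corollary 4.5.** *Every nonzero element of $H^0(N)$ has rank at least $3$. For any $j$, every nonzero element of $H^0(N(j))\subset V\otimes H^0(F(j))$ has rank at least $2$.*

*Proof.* A nonzero tensor $v\otimes u$ has nonzero image in $H^0(E\otimes F(j))$, which proves the second assertion.

Suppose $\kappa=v_1\otimes u^1+v_2\otimes u^2\in H^0(N)$ has rank $2$. Its image in $H^0(E\otimes F)$ vanishes. So $v_2=\varphi v_1$ and $u^1=-\varphi u^2$ for some nonconstant rational function $\varphi$. Then $\kappa\in X$, but $\partial\kappa=v_1\otimes u^2\otimes d\varphi\ne0$. This contradicts Lemma 4.3. ∎

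**Corollary 4.6.** *If $w\ge5$ and $b\ge4$, then $\dim X\le\frac12h^0(N)$.*

*Proof.* Line subbundles of degree $f$ form a family of dimension at most $b-2f-1$. Only those with $2\le f\le(b-1)/2$ contribute nonzero elements to $X$. So $X=0$ if $b=4$.

If $b\ge5$, the contribution of degree $f$ has dimension at most
$$(w-4)(f-1)+b-2f-1 .$$
Put $\alpha=w-3$ and $\beta=b-3$, both at least $2$. The displayed expression is linear in $f$, and its values at the two ends of the range are $\alpha+\beta-3$ and $(\alpha-1)\beta/2$. Both are at most $(\alpha\beta-2)/2$, which equals $\frac12h^0(N)$ by Proposition 4.2(b). ∎

### 4.3 Independence of the conditions

Assume now that $a=w\ge5$ and $b\ge4$, and put $k=h^0(N)$. The conditions (3.2) for $c$ general triples define a subsheaf $N_c\subset N$, with $H^0(N_c)=K_c$.

**Proposition 4.7.** *We have $\dim K_c=\max(0,k-3c)$ for all $c\ge0$.*

There are two ways in which a triple could fail to impose three conditions. We rule them out first.

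**Lemma 4.8.** *Put $h_c(j)=h^0(N_c(j))$. For every $c\ge0$ and $j\le0$,*
$$h_c(j)\ge3\quad\Longrightarrow\quad h_c(j)-h_c(j-1)\ge2 .$$

*Proof.* The difference $h_c(j)-h_c(j-1)$ is the number of summands of $N_c(j)$ of nonnegative degree. In particular, it is nondecreasing in $j$.

Let $d_1\ge d_2$ be the two largest degrees of summands of $N$, and write $F=\mathcal O(f_1)\oplus\mathcal O(f_2)$ with $f_1\ge f_2$. Since $w\ge5$, (4.1) gives $d_1\le f_1-1$ and $d_2\ge f_2-2$. Thus $d_1-d_2\le2$. If $N(j)$ has at most one summand of nonnegative degree, it therefore has at most two sections. This proves the case $c=0$.

Suppose the assertion holds for $c$ but fails for $c+1$ at $j$. Then
$$h_{c+1}(j-2)\ge h_{c+1}(j)-2\ge1 .$$
By Corollary 4.5 and Lemma 3.4, $h_c(j-2)\ge h_{c+1}(j-2)+2\ge3$. Applying the inductive hypothesis twice gives
$$h_c(j)\ge h_c(j-2)+4\ge h_{c+1}(j)+4 .$$
This is impossible, since a triple imposes at most three conditions. ∎

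**Lemma 4.9.** *We have $\dim(X\cap K_c)\le\max(0,\dim X-2c)$.*

*Proof.* The triples, with $\eta$ taken up to scale, form a variety of dimension $a+2$. Fix $0\ne\kappa\in X$, with values in $V\otimes\ell$. We estimate the dimension of the set of triples for which $\kappa$ satisfies (3.2).

Trivialize $\ell$ locally, so that $\kappa$ becomes a $V$-valued function. It has rank at least $2$, so $\kappa(t)$ and $\kappa'(t)$ are independent for all but finitely many $t$. For such $t$ there are two conditions on $q$ if $\eta(\ell_t)\ne0$, and one condition if $\eta(\ell_t)=0$. Either way, these triples form a set of dimension at most $a$.

Each of the remaining values of $t$ contributes dimension at most $a$, unless $\kappa(t)=\kappa'(t)=0$. Such a *double zero* contributes dimension $a+1$.

The nonzero elements of $X$ with $j$ distinct double zeros form a set of dimension at most $\dim X-j$. To see this, let $X'\subset H^0(N(-2j))$ be the cone of sections with values in a line subbundle. The set in question has dimension at most $\dim X'+j$. On the other hand, multiplying by arbitrary binary forms of degree $2j$ gives a map with finite fibers from $\mathbf P(X')\times\mathbf P^{2j}$ to $\mathbf P(X)$. So $\dim X'+2j\le\dim X$ whenever $X'\ne0$.

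Now consider pairs consisting of a nonzero $\kappa\in X$ and $c$ triples, at distinct points, for which $\kappa$ satisfies (3.2). Those in which exactly $j$ of the points are double zeros form a set of dimension at most
$$(\dim X-j)+j(a+1)+(c-j)a=\dim X+ca .$$
Projecting to the space of $c$ triples, which has dimension $c(a+2)$, gives the lemma. ∎

*Proof of Proposition 4.7.* We use induction on $c$. If $\dim K_c\le2$, then $K_{c+1}=0$ by Lemma 3.4. Suppose then that $\dim K_c=k-3c\ge3$.

By Corollary 4.5 and Lemma 3.4(a), $\dim qK_c\ge3$ for general $q$. By Lemma 3.4(b), it is enough to show that $qK_c$ generates a subsheaf of rank $2$.

Suppose it does not. For general $t$, let $A\subset\operatorname{Hom}(V^*,F_t)$ be the space of values of $K_c$ at $t$. Then
$$A_1(q)\wedge A_2(q)=0\qquad\text{for all }A_1,A_2\in A\text{ and }q\in V^* .$$

Assume first that some $A_1$ has rank $2$. Write $A_1=(x,y)$ and $A_2=(x',y')$ as pairs of linear forms, with $x$ and $y$ independent. The identity $xy'=yx'$ shows that $A_2$ is a multiple of $A_1$. Thus $h_c(0)-h_c(-1)=\dim A=1$, contrary to Lemma 4.8.

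Otherwise every nonzero element of $A$ has rank $1$, and the displayed identity shows that they all have the same image. Hence $K_c\subset X$. But Corollary 4.6 and Lemma 4.9 give
$$\dim(X\cap K_c)\le\max(0,k/2-2c)<k-3c ,$$
which is again a contradiction. ∎

### 4.4 The formula for $\delta_S$

If $a=4$, the surfaces are hypersurfaces in $\mathbf P^3$, and Lemma 2.1 gives
$$\delta_S=\max(0,n-D_S)=\max(0,ab-3n+7).$$
If $b\le3$, then $\delta_S=0$ by Proposition 4.1 and Corollary 4.4.

In the remaining cases, write $n=a+b+c$, where $c=w-a\ge0$. Apply Proposition 3.3 starting from a general marked bundle with $a$ sections and $a+b$ points. Propositions 4.2(b) and 4.7 give
$$\delta_S(a,b,n)\le\max\big(0,\ ab-3(a+b)+7-3c\big)=\max(0,ab-3n+7).$$
This proves the first half of Theorem 3.1.

## 5. Hyperelliptic curves through points

In this section we prove the formula for $\delta_C$. Its two nonzero terms agree when $n=3g+5$, and the argument divides at that value.

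### 5.1 At most $3g+5$ points

If $n\le3g+5$, then $n$ general points of $\mathbf P(E)$ lie on a smooth member of the linear system of Section 2.2, by Lemma 2.1. So a general marked bundle of type $S$ is the pushforward of one of type $C$. Hence $\delta_C=\delta_S$, as Theorem 3.1 asserts in this range.

### 5.2 Complete linear series

**Proposition 5.1.** *If $a\ge4$ and $n=a+b\ge3g+5$, then*
$$\delta_C(a,b,n)\le\max(0,ab-2n-3g+2).$$

*Proof.* Suppose $b\ge4$. Markings of a fixed balanced $E$ form a variety of dimension $3n$, which maps to the Grassmannian by taking $W\subset\mathbf C^n$. Let $Y$ be the subvariety of markings whose points lie on a smooth member of the linear system of Section 2.2. By Lemma 2.1, $\dim Y=2n+3g+5$.

Since $n\ge g+7$, Propositions 4.1 and 4.2(a) show that the map to the Grassmannian has rank $3n-7$ at a general point of $Y$. Its fiber has dimension at most $7$ there. The image of $Y$ therefore has dimension at least $2n+3g-2$. As the Grassmannian has dimension $ab$, this is the required bound.

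If $b=1$, then $\delta_C=0$ by Lemma 3.2.

If $b$ is $2$ or $3$, we use (3.1) to replace $\delta_C(a,b,n)$ by $\delta_C(b,a,n)$. For $b=2$ this vanishes, because a pencil maps the curve onto $\mathbf P^1$.

For $b=3$, a general line bundle of degree $g+2$ maps the curve birationally onto a plane curve, since the corresponding ruled surface maps to $\mathbf P^2$ by blowing down a section. These plane curves form a family of dimension $(2g-1)+g+8=3g+7$. Lemma 2.1 gives codimension $\max(0,n-3g-7)$, and $n-3g-7=3a-2n-3g+2$. ∎

### 5.3 The remaining cases

Let $n\ge3g+5$, and put $n_0=\max(3g+5,\ a+b)$. Then $n_0\le n$ and $a\le n_0-b$. By Section 5.1 or Proposition 5.1,
$$\delta_C(a,b,n_0)\le\max(0,ab-2n_0-3g+2).$$
The conormal space at $n_0$ has no element of rank $1$, by Lemma 3.2. By Lemma 3.4, each general triple lowers its dimension by $2$ or reduces it to zero. Proposition 3.3, with $c=n-n_0$, now gives
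$$\delta_C(a,b,n)\le\max(0,ab-2n-3g+2).$$
This completes the proof of Theorem 3.1. ∎

## 6. Incidence with linear spaces

In this section we deduce Theorems A and B. For vector bundles satisfying interpolation, the passage from points to linear spaces is due to Atanasov [At]. We use instead the following case of a theorem of Rado [Rad].

**Theorem 6.1** (Rado). *Let $T_1,\dots,T_m$ be subspaces of a finite-dimensional vector space, and let $k_1,\dots,k_m$ be nonnegative integers. One can choose $k_i$ vectors from each $T_i$, all together linearly independent, if and only if $\dim\sum_{i\in I}T_i\ge\sum_{i\in I}k_i$ for every subset $I$ of the indices.*

### 6.1 Proofs of the main theorems

Let $Z$ be a general member of our family of curves or of surfaces. Put $s=\dim Z$, and let $T$ be the tangent space to the family at $Z$. Choose general points $p_1,\dots,p_m\in Z$, with normal spaces $\nu_i=T_{p_i}\mathbf P^r/T_{p_i}Z$.

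By Theorem 3.1 and generic smoothness, if $I$ has $j$ elements, the map $T\to\bigoplus_{i\in I}\nu_i$ has rank
$$\phi(j)=\begin{cases}\min\{(r-1)j,\ D_S+j,\ D_C\}&\text{for curves,}\\[2pt] \min\{(r-2)j,\ D_S\}&\text{for surfaces.}\end{cases}$$

The variety of tuples $(Z,p_i,\Lambda_i)$ with $p_i\in Z\cap\Lambda_i$ is irreducible. It dominates the product of the Grassmannians if and only if the differential of the projection is surjective at a general point. This is equivalent to surjectivity of
$$T\to\bigoplus_i T_{p_i}\mathbf P^r\big/\big(T_{p_i}Z+T_{p_i}\Lambda_i\big).$$
The $i$th summand is a general quotient of $\nu_i$ of dimension $c_i-s$. Apply Rado's theorem to the images of the $\nu_i^*$ in $T^*$. The map is surjective if and only if
$$\sum_{i\in I}(c_i-s)\le\phi(|I|)\qquad\text{for all }I .$$

The bound $(r-s)|I|$ holds automatically, since $c_i\le r$. Since $c_i\ge2$, each remaining inequality is strongest when $I$ contains every index. For curves the conditions are therefore
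$$\sum(c_i-1)\le D_C\qquad\text{and}\qquad\sum(c_i-2)\le D_S ,$$
and for surfaces only the second is present. This proves Theorems A and B. ∎

### 6.2 Nonvanishing of the enumerative numbers

**Corollary 6.2.** *In the situation of Theorem A, suppose that $\sum(c_i-1)=D_C$. The number of smooth nondegenerate hyperelliptic curves of degree $d$ and genus $g$ meeting $\Lambda_1,\dots,\Lambda_m$ is finite. It is nonzero if and only if $m\ge3g+5$.*

*Proof.* The incidence variety has the same dimension as the product of the Grassmannians, so the general fiber is finite. The second inequality of Theorem A reads $D_C-m\le D_S$, and $D_C-D_S=3g+5$. ∎

In genus $2$, one of these numbers vanishes exactly when $D_C\le10(r-1)$. This happens for $(d,r)=(5,3)$, $(6,4)$ and $(7,5)$, which are the three exceptional cases found in [ALY].
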